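\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ltr}{\mathcal L_{\mathrm{tr}}}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hypocoercivity for semialgebraic targets]{Hypocoercivity of Tempered Bouncy Particle Samplers for All Semialgebraic Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
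\begin{abstract}
We prove that one fixed tempering function makes the Tempered Bouncy Particle Sampler of Mijatovi\'c and Niraj converge exponentially in $L^2$ for every smooth target built from semialgebraic functions. No functional inequality, convexity, curvature bound or knowledge of the tails is assumed. Under weaker tempering the tails alone decide: exponential convergence, the weighted Poincar\'e inequality and a moment condition are equivalent. In particular, for a polynomial potential, the Poincar\'e inequality and the exponential convergence of the standard Bouncy Particle Sampler and of kinetic Langevin dynamics are each equivalent to at least linear growth of the potential. We also disprove the adaptive tempering conjecture of Mijatovi\'c and Niraj and prove a matrix-valued version of its Poincar\'e inequality. The proofs rest on a Lipschitz vector field constructed from the Fefferman--Shvartsman finiteness principle and resolution of singularities. The rates are not explicit.
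\end{abstract}
\maketitle

\section{Introduction}
The Bouncy Particle Sampler (BPS)~\cite{BVD} travels at a speed whose law does not depend on its position, so it cannot converge exponentially to a heavy-tailed target. Mijatovi\'c and Niraj~\cite{MN} removed this obstruction by drawing the velocity at a position-dependent scale $\sigma(x)$. Their theorem assumes a Poincar\'e inequality with weight $\sigma^2$, together with bounds on $\sigma|\nabla U|$ and $\sigma^2|\nabla^2U|$, where $U$ is the potential. The first hypothesis needs $\sigma$ to be large and the second needs it to be small. They ask how to choose $\sigma$ when the tails are unknown or depend on the direction, and they conjecture an answer~\cite[Sec.~5.1]{MN}.

We show that the two hypotheses are incompatible for simple anisotropic targets. We also show that, for targets given by semialgebraic formulas, neither is needed: the choice $\sigma(x)=(1+|x|^2)^{1/2}$ always works.

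\subsection{Model and main results}
Let $\mu(\ud x)\propto e^{-U(x)}\ud x$ be a probability measure on $\R^d$ with $U$ smooth, and write $\jb x=(1+|x|^2)^{1/2}$. Given a smooth Lipschitz function $\sigma:\R^d\to[1,\infty)$, set
\[
\mu_\sigma(\ud x,\ud v)=\mu(\ud x)\,\mathcal N(0,\sigma^2(x)I)(\ud v),\qquad H(x,v)=U(x)+\frac{|v|^2}{2\sigma^2(x)}+d\log\sigma(x).
\]
The \emph{Tempered Bouncy Particle Sampler} has generator
\begin{equation}\label{TBPS}\tag{T-BPS}
\cL=\Ltr+\lambda(\Pi-I),\qquad \Ltr f=v\cdot\nabla_xf+(v\cdot\nabla_xH)_+(\cR f-f).
\end{equation}
Here $\lambda>0$ is the refresh rate, $\Pi$ averages $v$ over $\mathcal N(0,\sigma^2(x)I)$, and $\cR f$ is $f$ evaluated after reflecting $v$ in the hyperplane orthogonal to $\nabla_xH(x,v)$. The case $\sigma\equiv1$ is the standard BPS. By~\cite[Thms~3.1, 3.2]{MN}, which use only smoothness, the process preserves $\mu_\sigma$ and defines a strongly continuous contraction semigroup $(\cP_t)$ on $L^2(\mu_\sigma)$ with core $C_c^1(\R^{2d})$.

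We say that the process \emph{converges exponentially} if there are $C,\nu>0$ such that
\[
\|\cP_tf\|^2_{L^2(\mu_\sigma)}\le Ce^{-\nu t}\|f\|^2_{L^2(\mu_\sigma)}\qquad\text{for all $t\ge0$ and all $f$ with }\mu_\sigma(f)=0.
\]
By duality, the $\chi^2$-divergence from $\mu_\sigma$ then decays at the same rate. The \emph{weighted Poincar\'e inequality} is the statement that, for some $m>0$,
\begin{equation}\label{WPI}\tag{WPI}
m\Var_\mu(g)\le\int\sigma^2|\nabla g|^2\,\ud\mu\qquad\text{for all }g\in C_b^1(\R^d).
\end{equation}

\subsubsection{The main result}
A function is semialgebraic if its graph is a finite union of sets defined by finitely many polynomial equations and inequalities. Our only assumption on the target is the following.
\begin{itemize}
\item[\textbf{(S)}] $U=W+\sum_{j=1}^Jc_j\log p_j$, where $c_j\in\R$ and the functions $W:\R^d\to\R$ and $p_j:\R^d\to(0,\infty)$ are smooth and semialgebraic.
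\end{itemize}
Put $\rho_0=\log\jb x$, and $\rho_\alpha=\jb x^\alpha$ for $\alpha\in(0,1]$.

\begin{theorem}\label{main}
Assume (S). Let $\alpha\in[0,1]$, $\sigma=\jb x^{1-\alpha}$ and $\lambda>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{TBPS} converges exponentially;
\item[(ii)] \eqref{WPI} holds;
\item[(iii)] $\int e^{\varepsilon\rho_\alpha}\,\ud\mu<\infty$ for some $\varepsilon>0$.
\end{enumerate}
If $\alpha=0$, then all three statements are true. If $\alpha>0$, they are equivalent to
\begin{enumerate}
\item[(iv)] $\liminf_{|x|\to\infty}U(x)/|x|^\alpha>0$.
\end{enumerate}
\end{theorem}

The method also applies to kinetic Langevin dynamics, for which $\sigma\equiv1$ and
\begin{equation}\label{KLD}\tag{KLD}
\cL=v\cdot\nabla_x-\nabla U\cdot\nabla_v+\lambda(\Delta_v-v\cdot\nabla_v).
\end{equation}
For smooth $U$, the closure of this operator on $C_c^\infty(\R^{2d})$ generates a contraction semigroup on $L^2(\mu_\sigma)$~\cite[Prop.~5.5]{HN}.

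\begin{theorem}\label{langevin}
Assume (S) and let $\lambda>0$. Then \eqref{KLD} converges exponentially if and only if $\mu$ satisfies the Poincar\'e inequality, and this holds if and only if $\liminf_{|x|\to\infty}U(x)/|x|>0$.
\end{theorem}

\begin{remark}[Examples]
\textbf{(I) Anisotropic tails.} Every integrable density $\prod_k\jb{a_k\cdot x-b_k}^{-c_k}$ satisfies (S). This includes products of Student laws and regression posteriors with Student errors and priors.

\noindent\textbf{(II) Funnels and ridges.} The funnel $U=x_1^2(1+x_2^2)^2$ and the curved ridge $U=\log(1+x_1^2)+(x_2-x_1^2)^2$ satisfy (S). Each has a Cauchy marginal, and neither density tends to zero at infinity faster than $|x|^{-1}$.

\noindent\textbf{(III) Polynomial potentials.} All polynomials with $e^{-U}$ integrable are covered. For the Rosenbrock potential $U=x_1^2+(x_2-x_1^2)^2$, the standard BPS and \eqref{KLD} converge exponentially. Its Hessian is unbounded below, and $|\nabla^2U|\asymp|\nabla U|^2\to\infty$ along the valley.

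\noindent\textbf{(IV) Perturbations.} Statements (ii) and (iii) are unchanged when a bounded function is added to $U$, which brings in logistic likelihoods. Some structural assumption is necessary: $U=x^2(2+\sin x)$ has Gaussian tails and no Poincar\'e inequality.
\end{remark}

\subsubsection{Adaptive tempering}
It is conjectured in~\cite[Sec.~5.1]{MN} that $\sigma\asymp1+1/|\nabla U|$ satisfies the hypotheses of that paper for targets with a finite positive moment, such as $V^{-d-r}$ with $V$ convex. This scale turns out to be correct along the gradient and too small across it.

\begin{theorem}\label{adaptive}
(I) Let $d=2$ and $\mu\propto(1+x_1^2+x_2^4)^{-3}$. Then \eqref{WPI} fails for every $\sigma$ with $\sigma\le C(1+1/|\nabla U|)$ outside a compact set. In particular, no $\sigma$ satisfies both \eqref{WPI} and $\sup\sigma|\nabla U|<\infty$.

\noindent(II) Assume (S) and set $\Sigma=(\jb x^{-2}I+\nabla U\nabla U^{T})^{-1}$. Then $|\Sigma^{1/2}\nabla U|\le1$, and for some $m>0$,
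\[
m\Var_\mu(g)\le\int\nabla g\cdot\Sigma\nabla g\,\ud\mu\qquad\text{for all }g\in C_b^1(\R^d).
\]
\end{theorem}

\subsection{Main contributions and comparison with the literature}
\subsubsection{Main contributions}\

\noindent\textbf{(I) Tempering without knowledge of the tails.} Theorem~\ref{main} gives one sampler that converges exponentially on the whole class (S). It also determines exactly which of the powers $\jb x^{1-\alpha}$ suffice for a given target.

\noindent\textbf{(II) Tails imply a spectral gap.} It is classical that (ii) implies (iii). The converse is known under log-concavity~\cite{Mil}. Here it follows from algebraic structure, for potentials that may be multimodal and whose Hessians may be unbounded below.

\noindent\textbf{(III) Hypocoercivity without curvature.} Theorem~\ref{criterion} replaces the Bochner inequality and all Hessian bounds by the existence of one Lipschitz vector field. Theorem~\ref{field}, the main technical result, constructs such a field under (S).

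Our constants are not explicit and we make no claim about their dependence on $d$. The quantitative bounds of~\cite{MN} are therefore stronger where their hypotheses hold.

\subsubsection{Comparison with previous work}\

\noindent\textit{(i) Kinetic samplers.} The convergence results for the BPS in~\cite{DBD,DGM,ADNR} impose conditions on $\nabla U$ and $\nabla^2U$. For \eqref{KLD}, the usual hypotheses are $|\nabla^2U|\le C(1+|\nabla U|)$~\cite{Vil} or $|\nabla^2U|\le\varepsilon|\nabla U|^2+C$ with $\varepsilon$ small~\cite{BGH}. Helffer and Nier~\cite{HN} compare \eqref{KLD} with the overdamped dynamics, with polynomial potentials as a central case. Theorem~\ref{langevin} settles that comparison for exponential decay to equilibrium. It does not address compactness of resolvents.

\noindent\textit{(ii) Heavy tails.} Weighted Poincar\'e inequalities for convex measures appear in~\cite{CGGR}. Recent results on sampling treat asymptotically radial tails~\cite{MX}, convex measures~\cite{MFY}, or densities bounded by $C|x|^{-d-\beta}$ with $\beta>0$~\cite{BrM}. Each of these conditions excludes the product of two Cauchy laws. The matrix $\Sigma^{-1}$ is a variant of the Monge metric of~\cite{HGK}.

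\noindent\textit{(iii) Methods.} Lyapunov functions containing a term $Z(x)\cdot v$, for a field $Z$ that is assumed to exist, are used by Wu~\cite{Wu}. Our compactness argument is in the spirit of~\cite{HL} and uses velocity averaging~\cite{GLPS}. Lipschitz fields adapted to singular sets originate with Mostowski~\cite{Mos}, and definable Lipschitz selections are studied in~\cite{PR}. Poincar\'e inequalities on bounded subanalytic domains are proved in~\cite{VV}. To our knowledge, a Lipschitz field with the divergence bound of Theorem~\ref{field} has not been constructed before.

\subsection{Structure of the remainder of the paper}
Section~\ref{s2} states the two results on which everything depends. Section~\ref{s3} constructs the vector field. Section~\ref{s4} proves the convergence criterion and the main theorems, and Section~\ref{s5} lists open problems. The counterexample is in Appendix~\ref{app}.

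\section{Hypocoercivity via a Lipschitz vector field}\label{s2}
Throughout, $\BB$ is the closed Euclidean unit ball, and $c,C>0$ are constants that may depend on $U$, $\sigma$ and $\lambda$. Statements about derivatives of Lipschitz maps hold almost everywhere. Write
\[
\dv_\mu Z=\dv Z-Z\cdot\nabla U,\qquad\text{so that}\qquad\int Z\cdot\nabla g\,\ud\mu=-\int g\dv_\mu Z\,\ud\mu\quad\text{for }g\in C_c^1(\R^d).
\]

A continuous semialgebraic function on $\R^d$ grows at most polynomially. Under (S) we thus have $|\nabla U|\le C\jb x^C$ and $|\log p_j|\le C\log(1+\jb x)$. It follows that $W$ is bounded below. Otherwise the semialgebraic function $R\mapsto\min_{|x|=R}W$ would eventually lie below $-R^\kappa$ for some $\kappa>0$, and $e^{-U}$ would have unbounded mass on balls of radius $R^{-C}$. Adding a constant, we assume from now on that $W\ge1$. Set $\cG=\{W,p_1,\dots,p_J\}$ and
\[
\cA(x)=\{h\in\R^d:\ |h|\le\jb x,\ \ |h\cdot\nabla g(x)|\le g(x)\text{ for all }g\in\cG\}.
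\]

\begin{theorem}\label{field}
Assume (S). There is a globally Lipschitz field $Z:\R^d\to\R^d$ such that $Z(x)\in C\cA(x)$ for all $x$, and $\dv_\mu Z\le-W$ outside a ball.
\end{theorem}

\begin{theorem}\label{criterion}
Let $U$ be any smooth potential. Suppose that $Z$ is globally Lipschitz, that $|Z|\le C\sigma$, and that $\dv_\mu Z\le-1$ outside a ball. Then \eqref{TBPS} converges exponentially. If in addition $\sigma\equiv1$ and $\nabla Z\to0$ at infinity, then so does \eqref{KLD}.
\end{theorem}

The field must follow every ridge of the target, however thin or curved. Its divergence must also be known accurately, because the mass of a ridge depends on its width. The construction has four steps.

\noindent\textbf{(a)} We find a Lipschitz field of ellipsoids $S(x)\BB$ that describes the values a Lipschitz field inside $\cA$ can take.

\noindent\textbf{(b)} Resolution of singularities shows that these ellipsoids are large enough to contain the logarithmic coordinate directions of suitable charts. It also shows that their mass decays polynomially.

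\noindent\textbf{(c)} In the charts we write down a discontinuous field $T$ that stretches each length $\ell$ near $x$ at the rate $\log\ell/\log|x|$.

\noindent\textbf{(d)} We mollify $T$ along each axis of $S(x)\BB$ at the scale of that axis. The derivative of the result is $\log S(x)/\log|x|+o(1)$.

\section{Construction of the vector field}\label{s3}
Assumption (S) is in force in this section.

\subsection{Tools}
We use the following two theorems.

\smallskip
\noindent\textbf{Finiteness principle}~\cite[Thm~1.1]{FS}. \emph{Let $F(x)\subset\R^n$, $x\in\R^d$, be non-empty compact convex sets. Suppose that on every set of at most $2^n$ points there is a $\Lambda$-Lipschitz map with value in $F(x)$ at each $x$. Then there is a $C_n\Lambda$-Lipschitz map with this property on all of $\R^d$.}

\smallskip
\noindent\textbf{Rectilinearisation} (Hironaka). \emph{Let $g_1,\dots,g_k:\R^d\to\R$ be semialgebraic. There are finitely many maps $\phi:(0,1)^d\to\R^d$ whose images cover $\R^d$ up to a null set, with the following property. Each component of $\phi$ and each $g_l\circ\phi$ is either zero or of the form $t^ae(t)$, where $a\in\mathbb Z^d$ and $e$ is analytic and non-vanishing near $[0,1]^d$.}

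\smallskip
\noindent This form follows from~\cite[Thms~0.1, 0.2, Cor.~4.9]{BM}, applied to the closure of the graph of $(g_1,\dots,g_k)$ in a product of projective lines; see also~\cite{Par}.

Below, \emph{subanalytic} means definable in $\R_{\mathrm{an}}$, and \emph{definable} means definable in $\R_{\mathrm{an},\exp}$. These structures, like the semialgebraic one, are o-minimal~\cite{vdDM}. Thus they are closed under first-order definitions, a family of non-empty sets has a choice function in the same structure, and a function of one variable is eventually $C^1$ and monotone.

A subanalytic vector-valued function $h(\tau)$ that is not eventually zero has a Puiseux expansion at infinity. With the notation $\dot h=\tau\,\ud h/\ud\tau$, there is therefore a $\kappa$ such that
\begin{equation}\label{puiseux}
|h|\sim c\tau^\kappa,\qquad\dot h=\kappa h+o(|h|)\qquad\text{as }\tau\to\infty.
\end{equation}
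For a definable real function $q(u)$, l'H\^opital's rule gives, as $u\to\infty$ and for any $\kappa>0$,
\begin{equation}\label{hopital}
\lim q'=\lim q/u\in[-\infty,\infty],\qquad q=o(e^{-\kappa u})\ \Longrightarrow\ q'=o(e^{-\kappa u}).
\end{equation}

Call a field $X$ on a set $P\subset\R^d$ \emph{admissible} if it is $1$-Lipschitz and $X(x)\in\cA(x)$ for all $x\in P$. Let $x_1(\tau),\dots,x_k(\tau)$ be subanalytic curves. Applying \eqref{puiseux} to $x_i$, to $x_i-x_j$ and to $g(x_i)$ for $g\in\cG$, we find a constant $C$, depending on the curves, such that
\begin{equation}\label{curves}
x_i\mapsto\dot x_i/C\ \text{ is admissible on }\{x_1(\tau),\dots,x_k(\tau)\}\text{ for all large }\tau.
\end{equation}

\begin{lemma}\label{Y}
There is a Lipschitz field $Y$ on $\R^d$ with $Y(x)\in C\cA(x)$ and $Y\cdot\nabla W\ge W-C$.
\end{lemma}
\begin{proof}
By the finiteness principle, it suffices to find $\Lambda$ such that every set of at most $2^d$ points carries a field $Y$ with $Y/\Lambda$ admissible and $Y\cdot\nabla W\ge W-\Lambda$. Suppose there is none. Then there are semialgebraic curves $x_i(\tau)$, $i\le2^d$, on whose values no such field exists for $\Lambda=\tau$.

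We have $W(x_i)\sim c_i\tau^{\kappa_i}$ with $\kappa_i\ge0$. Choose $L>0$ with $L\kappa_i\ge2$ whenever $\kappa_i>0$, and put $Y(x_i)=L\dot x_i$. Then $Y\cdot\nabla W=L(\kappa_i+o(1))W$ at $x_i$. For large $\tau$ this is at least $W$ if $\kappa_i>0$. It is at least $W-\tau$ if $\kappa_i=0$, since $W(x_i)$ is then bounded. By \eqref{curves}, $Y/\tau$ is admissible for large $\tau$, a contradiction.
\end{proof}

\subsection{A Lipschitz field of ellipsoids}
Let $N=2^{d(d+1)/2}$. Define $\cB(x)$ as the set of $h\in\R^d$ such that every set of at most $N$ points containing $x$ carries an admissible field with value $h$ at $x$. This is a semialgebraic family of compact, convex, symmetric sets.

The functions $|\nabla g|/g$, $g\in\cG$, grow polynomially. Hence, for some $K\ge0$, the field $y\mapsto(1-|y-x|)_+h$ is admissible whenever $|h|\le c\jb x^{-K}$. Thus
\begin{equation}\label{sandwich}
c\jb x^{-K}\BB\subset\cB(x)\subset\cA(x).
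\end{equation}
By John's theorem, there is a semialgebraic choice of positive definite matrices $E(x)$ with $E(x)\BB\subset\cB(x)\subset\sqrt d\,E(x)\BB$. Write $|h|_x=|E(x)^{-1}h|$.

\begin{lemma}\label{ellipsoids}
(I) Every subanalytic curve $x(\tau)$ satisfies $|\dot x|_{x}=O(1)$ as $\tau\to\infty$.

\noindent(II) There is a globally Lipschitz map $S$ from $\R^d$ to the positive definite matrices such that $\|E^{-1}S\|+\|S^{-1}E\|\le C$.
\end{lemma}
\begin{proof}
(I) Otherwise $\Lambda(\tau)=|\dot x|_x\to\infty$, and $h=2\sqrt d\,\dot x/\Lambda$ is not in $\cB(x)$. Choose subanalytic curves $x_1=x,x_2,\dots,x_N$ on whose values no admissible field equals $h$ at $x$. By \eqref{curves}, $x_i\mapsto2\sqrt d\,\dot x_i/\Lambda$ is such a field for large $\tau$, a contradiction.

(II) We apply the finiteness principle in the space of symmetric matrices to the compact convex sets
\[
F(x)=\{S:\ S\succeq E(x),\ \ S\BB\subset\sqrt{Nd}\,\cA(x)\}.
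\]
Fix $x_1,\dots,x_N$. Each column of each $E(x_i)$ lies in $\cB(x_i)$, so it extends to an admissible field on these points. Let $Q$ be the $d\times Nd$ matrix whose columns are all these fields, and let $S=(QQ^T)^{1/2}$.

At each $x_i$ we have $S^2\succeq E^2$, and hence $S\succeq E$. Also $S\BB$ is the image of the unit ball of $\R^{Nd}$ under $Q$, so it lies in $\sqrt{Nd}\,\cA$. The map $Q\mapsto(QQ^T)^{1/2}$ is $\sqrt2$-Lipschitz in the Frobenius norm~\cite{AY}. So $S$ is a $\sqrt{2Nd}$-Lipschitz selection of $F$ on the $N$ points, and we obtain a Lipschitz selection $S$ on $\R^d$.

For $\theta\in\BB$, the field $S(\cdot)\theta/C$ is admissible on $\R^d$. Hence $S(x)\BB\subset C\cB(x)$, that is, $\|E^{-1}S\|\le C$. Since $\det(E^{-1}S)\ge1$, the singular values of $E^{-1}S$ are also bounded below.
\end{proof}

Let $\ell_1(x)\ge\dots\ge\ell_d(x)$ be the eigenvalues of $S(x)$. By \eqref{sandwich}, they lie between $c\jb x^{-K}$ and $C\jb x$.

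\subsection{Charts and local mass}
Apply rectilinearisation to $\jb x$, $\det E$, the entries of $E^{-2}$ and the functions in $\cG$. Let $\Omega$ be the union of the images of the charts $\phi$, intersected with $\{|x|>2\}$.

In each chart, $\jb\phi\asymp t^{-w}$ and $W\circ\phi\asymp t^{-b}$, where $w$ and $b$ have non-negative integer entries. The components of $t^w\phi$ are bounded, so they are analytic near $[0,1]^d$. Together with \eqref{sandwich}, this gives
\begin{equation}\label{deep}
|\partial_i\phi|_\phi\le C\jb\phi^{K+1}\qquad\text{whenever }w_i=0.
\end{equation}

\begin{lemma}\label{charts}
In each chart, the functions $\Gamma_j=|t_j\partial_j\phi|^2_\phi$ are bounded on $(0,1)^d$.
\end{lemma}
\begin{proof}
Each $\Gamma_j$ is a monomial with integer exponents times a function analytic near $[0,1]^d$. If it is unbounded, it has a pole along some face $\{t_i=0\}$. Then $\Gamma_j\ge c/t_i$ near some point $t^*$ in the relative interior of that face.

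Suppose $j=i$. On the curve $t_i=1/\tau$, with the other coordinates fixed at $t^*$, we have $\dot x=-t_i\partial_i\phi$. This contradicts Lemma~\ref{ellipsoids}(I). So $\Gamma_i$ has no pole along $\{t_i=0\}$, and it is bounded near every relative interior point of that face.

Suppose $j\ne i$. Take $t_i=\tau^{-3}$ and $t_j=t_j^*+1/\tau$, with the other coordinates fixed. Then $\dot x=-3t_i\partial_i\phi-\tau^{-1}\partial_j\phi$. Lemma~\ref{ellipsoids}(I) and the bound on $\Gamma_i$ give $\Gamma_j=O(\tau^2)$, which contradicts $\Gamma_j\ge c\tau^3$.
\end{proof}

Define $M(x)=\det E(x)\prod_jp_j(x)^{-c_j}$. The first part of the next lemma is a ball--box estimate in the sense of~\cite{NSW}.

\begin{lemma}\label{mass}
(I) For all $x$, $\ \mu(\{y:\jb y\ge c\jb x\})\ge cM(x)e^{-CW(x)}$.

\noindent(II) There is $r_0>0$ such that $M\le C\jb x^{-r_0}W^C$ on $\Omega$.
\end{lemma}
\begin{proof}
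(I) Fix $x$ and orthonormal eigenvectors $e_j$ of $S(x)$, with eigenvalues $\ell_j$. Let $\Phi^j$ be the flow of the Lipschitz field $y\mapsto S(y)e_j$. For a small constant $\delta$, set
\[
\Theta(\xi)=\Phi^1_{\xi_1/\ell_1}\circ\dots\circ\Phi^d_{\xi_d/\ell_d}(x),\qquad|\xi_j|\le\delta\ell_j.
\]
The flows are applied in order of increasing $\ell_j$. By Gronwall's inequality, the point therefore stays within $C\delta\ell_j$ of $x$ while it follows $\Phi^j$, and its velocity is $\ell_je_j+O(\delta\ell_j)$. Each flow map differs from the identity by a $C\delta$-Lipschitz map. Hence $\Theta(\xi)-\sum_j\xi_je_j$ is $C\delta$-Lipschitz.

For small $\delta$, the image of $\Theta$ thus has volume at least $c\det S(x)\ge c\det E(x)$. The fields take values in $C\cA$, so $\jb y\asymp\jb x$ and $g(y)\asymp g(x)$ on this image for all $g\in\cG$. This proves (I).

(II) In each chart, $M\circ\phi\asymp t^a$ with $a\in\R^d$. By (I), the function $Me^{-CW}$ is bounded and tends to zero at infinity. If $b_i=0$, let $t_i\to0$ with the other coordinates fixed. Then $W$ stays bounded, so $a_i\ge0$, and $a_i>0$ if $w_i>0$. Consequently $a_i\ge r_0w_i-Cb_i$ for all $i$ and all charts, provided that $r_0$ is small and $C$ is large.
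\end{proof}

\subsection{A rough field}
For each $x\in\Omega$, choose subanalytically a chart $\phi$ and a point $t$ with $\phi(t)=x$. Set
\[
T(x)=-\sum_{i=1}^d\min\Bigl\{K+2,\ \frac{\log(1/t_i)}{\log|x|}\Bigr\}\,t_i\partial_i\phi(t),
\]
and put $T=0$ off $\Omega$. The field $T$ is definable, and $|T(x)|_x\le C$ by Lemma~\ref{charts}. In the rest of this section, $o(1)$ denotes a quantity that tends to zero as $|x|\to\infty$, uniformly in all other variables.

\begin{lemma}\label{rough}
For $g\in\cG$, and for $x,x+h\in\Omega$ with $0<|h|\le|x|/2$,
\begin{gather}
T(x)\cdot\nabla\log g(x)=\frac{\log g(x)}{\log|x|}+o(1),\label{T1}\\
T(x+h)-T(x)-\frac{\log|h|}{\log|x|}\,h\ \in\ o(1)\,(S(x)+|h|I)\BB.\label{T2}
\end{gather}
\end{lemma}
\begin{proof}
We first show that every definable curve $y(u)$ in $\Omega$ with $\log|y(u)|=u+O(1)$ satisfies
\begin{equation}\label{pin}
|y'-T(y)|_y\to0\qquad\text{as }u\to\infty.
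\end{equation}
For large $u$ the chosen chart is constant. With $s_i=\log(1/t_i)$, we have $y'=-\sum_is_i'\,t_i\partial_i\phi$. Let $\kappa_i=\lim s_i/u\in[0,\infty]$.

If $\kappa_i\le K+2$, then by \eqref{hopital} both $s_i'$ and the $i$-th minimum in $T$ tend to $\kappa_i$. By Lemma~\ref{charts}, the $i$-th terms differ by $o(1)$. If $\kappa_i>K+2$, then $w_i=0$, since otherwise $1/t_i\le C\jb y$. By \eqref{hopital}, both $t_i$ and $t_i'$ are $o(e^{-(K+1)u})$. So both $i$-th terms tend to zero by \eqref{deep}. This proves \eqref{pin}.

By Lemma~\ref{ellipsoids}(II), replacing $S$ by $E$ in \eqref{T2} gives an equivalent statement, and the error is then a definable function. If \eqref{T1} or \eqref{T2} failed, it would therefore fail along a definable curve $(x(u),h(u))$ with $|x(u)|=e^u$. So it suffices to consider such curves.

By \eqref{pin}, the left side of \eqref{T1} equals $(\log g(x))'+o(1)$. Since $\log g(x)=O(u)$, \eqref{T1} follows from \eqref{hopital}.

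Next apply \eqref{pin} to $x$ and to $x+h$. Since $S$ is Lipschitz, $S(x+h)\BB\subset C(S(x)+|h|I)\BB$. Hence
\[
T(x+h)-T(x)-h'\in o(1)\,(S(x)+|h|I)\BB.
\]
Let $\kappa=\lim u^{-1}\log|h|\in[-\infty,1]$. If $\kappa$ is finite, \eqref{hopital} gives $(\log|h|)'\to\kappa$ and $(h/|h|)'\to0$. So $h'=u^{-1}h\log|h|+o(|h|)$. If $\kappa=-\infty$, then $h'$ and $h\log|h|$ are both $o(e^{-Ku})$, so they lie in $o(1)S(x)\BB$. In both cases \eqref{T2} follows.
\end{proof}

\subsection{Smoothing}
\begin{lemma}\label{smooth}
There is a Lipschitz field $Z_0$ with $Z_0(x)\in C\cA(x)$ such that, for $g\in\cG$,
\[
Z_0\cdot\nabla\log g=\frac{\log g}{\log|x|}+o(1),\qquad\dv Z_0=\frac{\log\det E}{\log|x|}+o(1).
\]
\end{lemma}
\begin{proof}
Let $\eta$ be a smooth radial probability density supported in $\BB$. Put $\eta_r=r^{-d}\eta(\cdot/r)$ and $T_r=\eta_r*T$. Fix $L$ with $\|S(x)\|\le L|x|/2$ for $|x|\ge1$. Fix $\Psi\in C_c^\infty((L,2L))$ with $\Psi\ge0$ and $\int\Psi(s)\,\ud s/s=1$. Define the locally Lipschitz field
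\[
Z_0(x)=\int_0^\infty\Psi_r(x)\,T_r(x)\,\frac{\ud r}{r},\qquad\text{where }\Psi_r(x)=\Psi(S(x)/r).
\]
We have $\int\Psi_r\,\ud r/r=I$, and hence $\int\partial_k\Psi_r\,\ud r/r=0$. The matrices $\Psi_r(x)$ and $\partial_k\Psi_r(x)$ vanish unless $r$ belongs to $\bigcup_j[\ell_j/(2L),\ell_j/L]$. This set has $\ud r/r$-measure at most $d\log2$, and it lies in $(0,|x|/2]$ when $|x|\ge1$.

We claim that
\begin{equation}\label{matrix}
\|S^{-1}\Psi_r(S+rI)\|+r^{-1}\|\Psi_r(S+rI)\|+\|(\partial_k\Psi_r)(S+rI)\|\le C.
\end{equation}
The first two bounds hold because $\ell_j\asymp r$ whenever $\Psi(\ell_j/r)\ne0$. For the third, work in an eigenbasis of $S(x)$. By the Daleckii--Krein formula~\cite[Ch.~V.3]{Bha}, the $(i,j)$ entry of $\partial_k\Psi_r$ is $(\partial_kS)_{ij}$ times the divided difference of $\Psi(\cdot/r)$ at $\ell_i$ and $\ell_j$. This divided difference is at most $C/(r+\ell_i+\ell_j)$ in absolute value, and $\partial_kS$ is bounded. This proves \eqref{matrix}.

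Let $x\in\Omega$ be large and let $r\le|x|/2$. Almost every point of $x+r\BB$ lies in $\Omega$, so we may integrate \eqref{T2} against $\eta_r(h)$ and against $-\partial_k\eta_r(h)$. Let $\mathbf e_k$ be the $k$-th coordinate vector. By symmetry and integration by parts,
\[
\int h\log|h|\,\eta_r\,\ud h=0,\qquad-\int h\log|h|\,\partial_k\eta_r\,\ud h=\mathbf e_k\log r+O(1).
\]
Therefore
\begin{equation}\label{Tr}
T_r(x)-T(x)\in o(1)\,(S+rI)\BB,\qquad\partial_kT_r(x)-\frac{\log r}{\log|x|}\,\mathbf e_k\in\frac{o(1)}{r}\,(S+rI)\BB.
\end{equation}

By \eqref{matrix} and \eqref{Tr}, $|Z_0(x)-T(x)|_x=o(1)$. This gives $Z_0(x)\in C\cA(x)$, at first on $\Omega$ for large $|x|$, and then everywhere by continuity and \eqref{sandwich}. Combined with \eqref{T1}, it also gives the first formula of the lemma. Moreover,
\[
\partial_kZ_0=\int\Psi_r\,\partial_kT_r\,\frac{\ud r}r+\int(\partial_k\Psi_r)(T_r-T(x))\,\frac{\ud r}r=\int\frac{\log r}{\log|x|}\,\Psi_r\mathbf e_k\,\frac{\ud r}r+o(1).
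\]
Since $\int\Psi(\ell/r)\log r\,\ud r/r=\log\ell+O(1)$, we obtain
\[
\nabla Z_0=\frac{\log S}{\log|x|}+o(1).
\]
The right side is bounded at infinity, so $Z_0$ is globally Lipschitz. Taking the trace and using $\det S\asymp\det E$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
By Lemmas~\ref{smooth} and~\ref{mass}(II), and because $W\ge1$,
\[
\dv_\mu Z_0=\frac{\log M}{\log|x|}-W\frac{\log W}{\log|x|}+o(1)W\le-r_0+o(1)W.
\]
By Lemma~\ref{Y}, $\dv_\mu Y\le C_1-W$ for some $C_1>0$. With $\varepsilon=r_0/C_1$, it follows that $\dv_\mu(Z_0+\varepsilon Y)\le-(\varepsilon-o(1))W$. So $Z=2(Z_0+\varepsilon Y)/\varepsilon$ has the required properties.
\end{proof}

\section{Proofs}\label{s4}
\subsection{Proof of Theorem~\ref{criterion}}
Norms and integrals refer to $\mu_\sigma$ unless another measure is indicated.

\smallskip
\noindent\underline{Step 1: approximate eigenfunctions.} Suppose that convergence is not exponential. Apply the Gearhart--Pr\"uss theorem~\cite[Thm~V.1.11]{EN} on the space of mean-zero functions, and approximate from the core. We obtain $\omega_n\in\R$ and complex-valued $f_n$ in the core such that
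\[
\|f_n\|=1,\qquad\mu_\sigma(f_n)\to0,\qquad\|(\cL-\ii\omega_n)f_n\|\to0.
\]
In particular, $\operatorname{Re}\int\bar f_n\cL f_n\to0$. Put $h_n=\Pi f_n$.

Consider \eqref{TBPS} and write $\beta=(v\cdot\nabla_xH)_+$. For $f\in C_c^1$ and locally Lipschitz $\psi$,
\begin{equation}\label{adjoint}
\int\psi\,\Ltr f=\int f\,\Ltr^\star\psi,\qquad\Ltr^\star\psi=-v\cdot\nabla_x\psi+(v\cdot\nabla_xH)_-(\cR\psi-\psi).
\end{equation}
This follows by integrating by parts in $x$ and noting that the reflection is a measure-preserving involution, since $\nabla_xH$ depends on $v$ only through $|v|$; see~\cite[Lem.~2.6]{MN}. We also have the identity
\begin{equation}\label{carre}
\Ltr|f|^2=2\operatorname{Re}(\bar f\,\Ltr f)+\beta|\cR f-f|^2.
\end{equation}
Integrating it gives $-\operatorname{Re}\int\bar f\cL f=\lambda\|f-\Pi f\|^2+\frac12\int\beta|\cR f-f|^2$. Hence $\|f_n-h_n\|\to0$ and $\int\beta|\cR f_n-f_n|^2\to0$. It follows that $\|(\Ltr-\ii\omega_n)f_n\|\to0$, and then \eqref{carre} shows that
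\begin{equation}\label{L1}
\Ltr|f_n|^2\to0\quad\text{in }L^1(\mu_\sigma).
\end{equation}

For \eqref{KLD}, we have $-\operatorname{Re}\int\bar f\cL f=\lambda\|\nabla_vf\|^2$, so $\|\nabla_vf_n\|\to0$. The Gaussian Poincar\'e inequality and the Gaussian bound $\||v|g\|\le C(\|g\|+\|\nabla_vg\|)$ give
\begin{equation}\label{moment}
\|(1+|v|)(f_n-h_n)\|\to0.
\end{equation}

\smallskip
\noindent\underline{Step 2: local convergence.} For both processes, $f_n-h_n\to0$ in $L^2_{\mathrm{loc}}$. Since $\beta$ and $\nabla U$ are locally bounded, we also have
\begin{equation}\label{transport}
(v\cdot\nabla_x-\ii\omega_n)f_n=a_n+\dv_vb_n,\qquad a_n,b_n\to0\ \text{ in }L^2_{\mathrm{loc}}(\R^{2d}).
\end{equation}
Fix $\zeta\in C_c^\infty(\R^d)$, and a non-zero even function $\zeta_1\in C_c^\infty(\R^d)$ with $\zeta_1\ge0$. Multiply \eqref{transport} by $\zeta(x)$ and take the Fourier transform in $x$. Then integrate in $v$ against
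\[
\zeta_1(v)\,\frac{v\cdot\xi-\omega_n}{|\xi|^2+\omega_n^2}.
\]
The $H^1$-norm in $v$ of this function is at most $C/(|\xi|+|\omega_n|)$, while $\int\zeta_1(v)(v\cdot\xi-\omega_n)^2\,\ud v\ge c(|\xi|^2+\omega_n^2)$. Replacing $f_n$ by $h_n$ on the left side, we obtain, for every $A>0$,
\[
\limsup_n\int_{\{|\xi|+|\omega_n|\ge A\}}|\widehat{\zeta h_n}(\xi)|^2\,\ud\xi\le C_\zeta A^{-2}.
\]
Pass to a subsequence. If $|\omega_n|\to\infty$, then $h_n\to0$ in $L^2_{\mathrm{loc}}$. Otherwise we may assume that $\omega_n\to\omega$ and that $h_n\to h$ in $L^2_{\mathrm{loc}}$. Then \eqref{transport} gives $v\cdot\nabla h=\ii\omega h$ for all $v$, so $h$ is constant. In both cases, $h_n$ converges in $L^2_{\mathrm{loc}}$ to a constant $h$.

\smallskip
\noindent\underline{Step 3: no mass escapes.} We show that for all large $R$, with $C$ independent of $R$,
\begin{equation}\label{tight}
\limsup_n\int_{|x|\ge2R}|h_n|^2\,\ud\mu\le C\limsup_n\int_{R\le|x|\le2R}|h_n|^2\,\ud\mu.
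\end{equation}
Let $\theta_R(x)\in[0,1]$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$, with $|\nabla\theta_R|\le C/R$. Let $\mathbf 1_R$ be the indicator of $\{R\le|x|\le2R\}$.

For \eqref{TBPS}, take a smooth $\chi:[0,\infty)\to[0,1]$ with compact support that equals $1$ near $0$. Define the bounded function
\[
\psi=-\sigma^{-2}\chi(|v|/\sigma)\,Z\cdot v.
\]
Let $\mathbf n=\nabla_xH/|\nabla_xH|$, taken to be a fixed unit vector where $\nabla_xH=0$. Then $\cR\psi-\psi=2\sigma^{-2}\chi\,(v\cdot\mathbf n)(Z\cdot\mathbf n)$, so
\[
\Ltr^\star\psi=q-a\,Z\cdot\nabla U,\qquad a=2\sigma^{-2}\chi\,(v\cdot\mathbf n)_-^2,\qquad q=-v\cdot\nabla_x\psi-a\,Z\cdot(\nabla_xH-\nabla U).
\]
On the support of $\chi$ we have $|v|\le C\sigma$ and $|\nabla_xH-\nabla U|\le C/\sigma$. Also $|Z|\le C\sigma$, and $\nabla Z$ and $\nabla\sigma$ are bounded. Hence $q$ is bounded and $0\le a\le C$. The possibly unbounded term $Z\cdot\nabla U$ will enter only through its sign.

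Let $\kappa>0$ be the mean of $\chi(|w|)w_1^2$ for a standard Gaussian vector $w$. Since $\mathbf n$ depends on $v$ only through $|v|$, we have $\Pi a=\kappa$. Apply \eqref{adjoint} to a function $g\in C_c^1(\R^d)$ of $x$ alone, multiplied by a cutoff in $|v|$ that equals $1$ on the support of $g\psi$. This gives $\int g\,\Ltr^\star\psi=-\kappa\int Z\cdot\nabla g\,\ud\mu$, so $\Pi\Ltr^\star\psi=\kappa\dv_\mu Z$. It follows that $\Pi q=\kappa\dv Z$.

Outside a ball, $Z\cdot\nabla U\ge\dv Z+1$. There we have $\Ltr^\star\psi\le\bar q$, where $\bar q=q-a(\dv Z+1)$ is bounded and $\Pi\bar q=-\kappa$. Since $\sigma\le CR$ on the annulus,
\[
\Ltr^\star(\theta_R\psi)=\theta_R\Ltr^\star\psi-\psi\,v\cdot\nabla\theta_R\le\theta_R\bar q+C\mathbf 1_R.
\]
Now use \eqref{adjoint}, \eqref{L1} and $\|f_n-h_n\|\to0$. As $n\to\infty$,
\[
o(1)=\int|f_n|^2\,\Ltr^\star(\theta_R\psi)\le\int|h_n|^2(-\kappa\theta_R+C\mathbf 1_R)\,\ud\mu+o(1),
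\]
which proves \eqref{tight}.

For \eqref{KLD}, let $\mathcal T=v\cdot\nabla_x-\nabla U\cdot\nabla_v$, which is antisymmetric, and let $\psi=\theta_R\arctan(Z\cdot v)$. Both $\psi$ and $\nabla_v\psi$ are bounded, so
\[
-\int|f_n|^2\,\mathcal T\psi=2\operatorname{Re}\int\psi\bar f_n(\cL-\ii\omega_n)f_n+2\lambda\operatorname{Re}\int\nabla_v(\psi\bar f_n)\cdot\nabla_vf_n\to0.
\]
Set $\varepsilon_R=\operatorname{ess\,sup}_{|x|\ge R}\|\nabla Z\|$, which tends to zero. For large $R$ we have $Z\cdot\nabla U\ge1/2$ on $\{|x|\ge R\}$, and hence
\[
\mathcal T\psi\le\theta_R\Bigl(\varepsilon_R|v|^2-\frac1{2(1+C|v|^2)}\Bigr)+C|v|\mathbf 1_R.
\]
For large $R$, the Gaussian mean of the bracket is at most $-c$. By \eqref{moment}, we may replace $|f_n|^2$ by $|h_n|^2$ when integrating the right side. This proves \eqref{tight} for \eqref{KLD}.

\smallskip
\noindent\underline{Step 4: conclusion.} By Step 2 and \eqref{tight}, $\limsup_n\|h_n-h\|^2\le C|h|^2\mu(|x|\ge R)$ for all large $R$. Hence $f_n\to h$ in $L^2(\mu_\sigma)$. The constant $h$ thus has norm one and mean zero, which is impossible.\qed

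\subsection{Proof of Theorems~\ref{main} and~\ref{langevin}}
We treat both processes together, with $\alpha=1$ for \eqref{KLD}.

\smallskip
\noindent\underline{(i) implies (ii).} This is the lifting argument of~\cite{EL}. Exponential convergence gives $f=-\int_0^\infty\cP_t\cL f\,\ud t$ for mean-zero $f$ in the domain of $\cL$. Hence $\|f\|\le C\|\cL f\|$. Let $g\in C_c^\infty(\R^d)$. A cutoff in $|v|$ shows that $g$ lies in the domain and that $\cL g=v\cdot\nabla g$. So $\Var_\mu(g)\le C\int\sigma^2|\nabla g|^2\,\ud\mu$. Since $\sigma\le\jb x$, mollification and a cutoff in $x$ extend this to $g\in C_b^1$.

\smallskip
\noindent\underline{(ii) implies (iii).} We have $\sigma|\nabla\rho_\alpha|\le1$, so this is the exponential integrability of Lipschitz functions under a Poincar\'e inequality~\cite[Prop.~4.4.2]{BGL}.

\smallskip
\noindent\underline{The case $\alpha=0$.} The field of Theorem~\ref{field} satisfies $|Z|\le C\jb x$ and $\dv_\mu Z\le-1$ outside a ball. Theorem~\ref{criterion} gives (i), and (ii) and (iii) follow.

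\smallskip
\noindent\underline{The case $\alpha>0$.} Clearly (iv) implies (iii). Assume (iii). We have $M\ge c\jb x^{-C}$, so Lemma~\ref{mass}(I) and Markov's inequality give
\[
c\jb x^{-C}e^{-CW(x)}\le Ce^{-c\jb x^\alpha}.
\]
Thus $W\ge c|x|^\alpha$ for large $|x|$. This gives (iv), because $U-W=O(\log|x|)$.

Let $\tilde Z=\jb x^{-\alpha}Z$, with $Z$ from Theorem~\ref{field}. Then $|\tilde Z|\le C\sigma$ and $\|\nabla\tilde Z\|\le C\jb x^{-\alpha}$. Outside a ball,
\[
\dv_\mu\tilde Z\le\jb x^{-\alpha}(C-W)\le-c.
\]
Theorem~\ref{criterion}, applied to a multiple of $\tilde Z$, gives (i) for both processes.\qed

\subsection{Proof of Theorem~\ref{adaptive}(II)}
The bound $|\Sigma^{1/2}\nabla U|\le1$ follows from the definition of $\Sigma$. Let $Z$ be as in Theorem~\ref{field}, choose $L$ with $|Z\cdot\nabla W|\le LW/2$, and set $X=Z/(W+L)$. Then $|X|\le C\jb x$ and $|X\cdot\nabla U|\le C$. Hence $X\cdot\Sigma^{-1}X\le C$, and so $(X\cdot\nabla g)^2\le C\,\nabla g\cdot\Sigma\nabla g$. Outside a ball $D$,
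\[
\dv_\mu X\le-\frac W{W+L}+\frac{LW}{2(W+L)^2}\le-\frac1{2(1+L)}.
\]
For $g\in C_c^1$, integration by parts gives
\[
c\int g^2\,\ud\mu\le C\int_Dg^2\,\ud\mu+2\int g\,X\cdot\nabla g\,\ud\mu.
\]
By Young's inequality, $\int g^2\,\ud\mu\le C\int_Dg^2\,\ud\mu+C\int(X\cdot\nabla g)^2\,\ud\mu$. Since $|X|\le C\jb x$, a cutoff extends this to $g\in C_b^1$. Apply it to $g$ minus its average over $D$, and use the Poincar\'e inequality on $D$, where $\Sigma\succeq cI$ and $U$ is bounded.\qed

\section{Open problems and future directions}\label{s5}
\subsection{Rates and cost}
Our argument gives no value for $\nu$. It would be useful to bound $\nu$ in terms of the degrees of $W$ and $p_j$ and the behaviour of $\mu$ on an explicit ball. The cost of simulation is a separate question. The stationary bounce rate has finite mean if $\mu(\sigma|\nabla U|)<\infty$. This holds under Theorem~\ref{main}(iii) when $\alpha>0$, but it can fail when $\alpha=0$. Theorem~\ref{adaptive}(II) suggests that a sampler tempered by $\Sigma$ could combine a bounded bounce rate with exponential convergence.

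\subsection{Other potentials and dynamics}
Potentials that contain exponentials, such as a funnel written in the log-scale parameter, lie outside (S). Their ridges can narrow faster than any power, so \eqref{puiseux} fails. We do not know whether the equivalence of (ii) and (iii) holds in every o-minimal structure. We have also not treated the Zig-Zag sampler, whose flips do not interact with $Z\cdot v$ through the single quantity $Z\cdot\nabla U$.

\appendix
\section{Proof of Theorem~\ref{adaptive}(I)}\label{app}
The function $V=1+x_1^2+x_2^4$ is convex, $\mu\propto V^{-3}$, and $|\nabla U|\asymp(|x_1|+|x_2|^3)/V$. Fix a non-zero $\varphi\in C_c^\infty((1,2))$ and let $g_R(x)=\varphi(x_1/R^2)$.

On the support of $g_R$ write $x_2=Ru$, so that $V\asymp R^4(1+u^4)$. Then $\mu(g_R^2)\asymp R^{-9}$ and $|\mu(g_R)|\le CR^{-9}$. Hence $\Var_\mu(g_R)\asymp R^{-9}$ for large $R$. On the same set,
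\[
\sigma^2|\nabla g_R|^2\le CR^{-4}+C\frac{(1+u^4)^2}{(1+R|u|^3)^2}.
\]
By dominated convergence,
\[
\int\sigma^2|\nabla g_R|^2\,\ud\mu\le CR^{-9}\int_\R\Bigl(\frac{R^{-4}}{(1+u^4)^3}+\frac1{(1+u^4)(1+R|u|^3)^2}\Bigr)\ud u=o(R^{-9}).
\]
So \eqref{WPI} fails for every $m>0$.\qed

\begin{thebibliography}{99}
\bibitem{ADNR} C.~Andrieu, A.~Durmus, N.~N\"usken and J.~Roussel, \emph{Hypocoercivity of piecewise deterministic Markov process-Monte Carlo}, Ann. Appl. Probab. \textbf{31} (2021).
\bibitem{AY} H.~Araki and S.~Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981).
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BGH} F.~Baudoin, M.~Gordina and D.~Herzog, \emph{Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials}, Arch. Ration. Mech. Anal. \textbf{241} (2021).
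\bibitem{Bha} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988).
\bibitem{BVD} A.~Bouchard-C\^ot\'e, S.~Vollmer and A.~Doucet, \emph{The bouncy particle sampler}, J. Amer. Statist. Assoc. \textbf{113} (2018).
\bibitem{BrM} M.~Bre\v sar and A.~Mijatovi\'c, \emph{Diffeomorphic Markov chain Monte Carlo: fast mixing for heavy-tailed distributions}, arXiv:2608.04284.
\bibitem{CGGR} P.~Cattiaux, N.~Gozlan, A.~Guillin and C.~Roberto, \emph{Functional inequalities for heavy tailed distributions and application to isoperimetry}, Electron. J. Probab. \textbf{15} (2010).
\bibitem{DBD} G.~Deligiannidis, A.~Bouchard-C\^ot\'e and A.~Doucet, \emph{Exponential ergodicity of the bouncy particle sampler}, Ann. Statist. \textbf{47} (2019).
\bibitem{vdDM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996).
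\bibitem{DGM} A.~Durmus, A.~Guillin and P.~Monmarch\'e, \emph{Geometric ergodicity of the bouncy particle sampler}, Ann. Appl. Probab. \textbf{30} (2020).
\bibitem{EL} A.~Eberle and F.~L\"orler, \emph{Non-reversible lifts of reversible diffusion processes and relaxation times}, Probab. Theory Related Fields \textbf{194} (2026).
\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{FS} C.~Fefferman and P.~Shvartsman, \emph{Sharp finiteness principles for Lipschitz selections}, Geom. Funct. Anal. \textbf{28} (2018).
\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988).
\bibitem{HL} D.~Han-Kwan and M.~L\'eautaud, \emph{Geometric analysis of the linear Boltzmann equation I}, Ann. PDE \textbf{1} (2015).
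\bibitem{HGK} M.~Hartmann, M.~Girolami and A.~Klami, \emph{Lagrangian manifold Monte Carlo on Monge patches}, AISTATS, 2022.
\bibitem{HN} B.~Helffer and F.~Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.
\bibitem{MN} A.~Mijatovi\'c and V.~Niraj, \emph{Hypocoercivity of tempered bouncy particle samplers for heavy-tailed targets}, arXiv:2608.29657.
\bibitem{MX} A.~Mijatovi\'c and H.~Xie, \emph{Tempered Langevin diffusions with polynomial-tailed targets: explosions, moment thresholds and ergodicity}, arXiv:2610.30024.
\bibitem{MFY} F.~Milinanni, T.~Farghly and J.~Yang, \emph{Rapid mixing of stereographic MCMC for heavy-tailed sampling}, arXiv:2610.18513.
\bibitem{Mil} E.~Milman, \emph{On the role of convexity in isoperimetry, spectral gap and concentration}, Invent. Math. \textbf{177} (2009).
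\bibitem{Mos} T.~Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. \textbf{243} (1985).
\bibitem{NSW} A.~Nagel, E.~Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. \textbf{155} (1985).
\bibitem{Par} A.~Parusi\'nski, \emph{Subanalytic functions}, Trans. Amer. Math. Soc. \textbf{344} (1994).
\bibitem{PR} A.~Parusi\'nski and A.~Rainer, \emph{Definable Lipschitz selections for affine-set valued maps}, preprint, 2023.
\bibitem{VV} A.~Valette and G.~Valette, \emph{Poincar\'e inequality on subanalytic sets}, J. Geom. Anal. \textbf{31} (2021).
\bibitem{Vil} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009).
\bibitem{Wu} L.~Wu, \emph{Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems}, Stochastic Process. Appl. \textbf{91} (2001).
\end{thebibliography}
\end{document}
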